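\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[Strong comparison at critical points]{The strong comparison principle for $p$-harmonic functions at critical points of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong comparison principle for $p$-harmonic functions, in every dimension and for every $1<p<\infty$, provided that at the contact points the gradient degenerates at most polynomially, in a measure-theoretic sense. In particular, it suffices that one negative power of the gradient, however small, be integrable. As a consequence, the principle follows from strong unique continuation. We also show that it is false for the equation $-\Delta_pu=f(x)$. It fails with a smooth source for every $p\neq2$, and with a source bounded between two positive constants if $p<3/2$ and $n\geq3$.
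\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the strong comparison principle for the equation
\begin{equation}\label{eq}
-\Delta_pu:=-\dv(|\nabla u|^{p-2}\nabla u)=f(x)\quad\text{in }\Omega,
\end{equation}
and above all with the case $f=0$, whose solutions are the $p$-harmonic functions. Here $\Omega$ is a connected open set in $\R^n$, $n\geq2$, and $1<p<\infty$. The principle asserts that two solutions with $u\leq v$ satisfy
\begin{equation}\label{SCP}
\text{either}\quad u\equiv v\quad\text{or}\quad u<v\quad\text{in }\Omega.
\end{equation}
At a contact point the two gradients agree, and the linear theory applies if they do not vanish. The difficulty is therefore confined to the critical set $Z_u=\{\nabla u=0\}$. For $p$-harmonic functions with $n\geq3$ and $p\neq2$, the validity of \eqref{SCP} is a long-standing open problem, see \cite{Lq,Vu,frac}.

Our goal is to prove \eqref{SCP} across every critical point at which the gradient degenerates no faster than some power. Given $x_0\in\Omega$, $N\geq1$ and an integer $j\geq0$, set
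\begin{equation}\label{Theta}
\Theta_j=\Theta_j(u,x_0,N):=\frac{\big|\{x\in\Omega\cap B_{2^{-j}}(x_0):\ |\nabla u(x)|\leq2^{-jN}\}\big|}{|B_{2^{-j}}|}.
\end{equation}
We say that $x_0$ is \emph{of finite type} for $u$ if, for some $N$,
\begin{equation}\label{FT}
\lim_{J\to\infty}\frac1J\sum_{j<J}\Theta_j=0.
\end{equation}
Every noncritical point is of finite type. More generally, so is every point at which the set $\{x:|\nabla u(x)|\geq|x-x_0|^N\}$ has density one for some $N$.

\begin{theorem}\label{main}
Let $n\geq2$ and $1<p<\infty$, and let $u\leq v$ be $p$-harmonic in $\Omega$. Assume that each point of $\{u=v\}$ is of finite type for $u$ or for $v$. Then either $u\equiv v$ or $u<v$ in $\Omega$.
\end{theorem}

No bound on $N$ and no uniformity in $x_0$ are required. The critical set is allowed to reach $\partial\Omega$ and to disconnect $\Omega$. Two sufficient conditions are worth stating separately.

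\begin{corollary}\label{cor}
Let $u\leq v$ be $p$-harmonic in $\Omega$. Then \eqref{SCP} holds if every contact point has a neighborhood $\mathcal O$ in which one of the following conditions is fulfilled:
\begin{itemize}
\item[(i)] $|\nabla u|^{-\gamma}\in L^1(\mathcal O)$ for some $\gamma>0$;
\item[(ii)] there are $N,R>0$ such that $\osc_{B_r(x)}u\geq r^N$ for all $x\in\mathcal O$ and $0<r\leq R$.
\end{itemize}
\end{corollary}

Unique continuation is the other classical open problem for $p$-harmonic functions in dimension $n\geq3$, see \cite{Lq,GM}. Theorem \ref{main} reduces the comparison problem to it.

\begin{theorem}[Unique continuation implies strong comparison]\label{ucp}
Fix $n$ and $p$. Suppose that every nonconstant $p$-harmonic function $h$ on a domain of $\R^n$ has finite vanishing order at each point $x_0$, that is,
\begin{equation}\label{order}
\liminf_{r\to0}\ r^{-N}\osc_{B_r(x_0)}h>0\quad\text{for some }N=N(h,x_0).
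\end{equation}
Then \eqref{SCP} holds for all ordered pairs of $p$-harmonic functions on domains of $\R^n$.
\end{theorem}

\begin{remark}
The assumption in Theorem \ref{ucp} concerns single solutions, and not differences of solutions. It asks for a lower bound at all small radii, as a doubling inequality would provide. This is formally more than a bound along a sequence of radii. We do not prove \eqref{order}, so the unconditional validity of \eqref{SCP} for $p$-harmonic functions remains open.
\end{remark}

Across critical points, \eqref{SCP} is usually deduced from a Harnack inequality for $v-u$. In our setting that inequality is false.

\begin{proposition}\label{noharnack}
Let $n\geq3$ and $1<p<2$. There are $p$-harmonic functions $u<v_\varepsilon$ in $B_1$ such that $|\nabla u|^{-\gamma}\in L^1(B_1)$ for some $\gamma>0$, $v_\varepsilon\to u$ in $C^1(\overline{B_1})$, and
\[
\lim_{\varepsilon\to0}\frac{\inf_{B_r}(v_\varepsilon-u)}{\sup_{B_r}(v_\varepsilon-u)}=0\quad\text{for every }r\in(0,1).
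\]
\end{proposition}

Finally, we show that \eqref{SCP} itself fails for equation \eqref{eq}. Neither smoothness nor strict positivity of the source is enough on its own.

\begin{theorem}[Equations with a source]\label{counter}
There exist a ball $\Omega\subset\R^n$, a function $f$ and two solutions $u\leq v$ of \eqref{eq}, of class $C^1$, which touch in $\Omega$ and do not coincide, in each of the following cases:
\begin{itemize}
\item[(i)] $n\geq2$, $p\neq2$, and $u,v,f\in C^\infty(\Omega)$;
\item[(ii)] $n\geq3$, $1<p<2$, and $0\leq f\in L^\infty(\Omega)$, with $f\geq c>0$ a.e.\ if $p<3/2$.
\end{itemize}
\end{theorem}

Let us compare these statements with earlier work. In the plane, \eqref{SCP} was proved for $p$-harmonic functions by Manfredi \cite{Ma}. There the complex gradient is quasiregular and the critical points are isolated. In higher dimensions the principle is known away from the critical set, and consequently when this set is discrete, see \cite{To1,Da} and the discussion in \cite{FP}.

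For equations with a positive Lipschitz nonlinearity, Damascelli and Sciunzi \cite{DS1,DS2} derived the integrability of $|\nabla u|^{-\gamma}$, $\gamma<p-1$, from weighted second-order estimates. They used it to prove a Harnack inequality for $v-u$, and hence \eqref{SCP}, when $p>\frac{2n+2}{n+2}$. The method has been extended to certain vanishing sources \cite{Sc}, to first-order terms and anisotropic operators \cite{MMS,Vu}, and recently to a wider range of exponents \cite{Le}. Spadaro and Vuono \cite{SV}, whose paper is our starting point, obtained the second-order estimates and the integrability of the inverse of the gradient up to the boundary. In this approach to \eqref{SCP}, the weight $|\nabla u|^{p-2}$ and its inverse must at least be integrable, which amounts to $\gamma\geq|p-2|$. For $p$-harmonic functions this fails already at planar critical points of high order. Corollary \ref{cor} allows any $\gamma>0$. On the negative side, the example of Cuesta and Tak\'a\v c \cite{CT} has $p>2$, a large zero-order term and two different sources.

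To prove Theorem \ref{main}, we insert an increasing family of solutions $z_t$ between $u$ and $v$. Its velocity $\zeta=\partial_tz_t$ is a nonnegative supersolution of the linearized equation, whereas $|\nabla z_t|$ is a subsolution. The logarithm of $|\nabla z_t|/\zeta$ then satisfies an inequality with weight $|\nabla z_t|^p$ in place of $|\nabla z_t|^{p-2}$. The second-order term in that inequality controls the gradient of the weight. A De Giorgi iteration bounds $\partial_tz_t$ from below in terms of $|\nabla z_t|$, up to an error of arbitrarily high order. Thus the level sets of $z_t$ must move, and at a contact point this forces $u$ to be flat.

Several ingredients are borrowed. The use of a lower bound for a positive Jacobi field to exclude contact at a singular point goes back to Simon's maximum principle for minimizing hypersurfaces \cite{Si}. The identity for $|\nabla z|$ is the one behind \cite{SZ} and the estimates of \cite{DS1,SV}. The integration of a differential inequality along paths is as in \cite{LY}. The example in Theorem \ref{counter}(ii) uses the screening effect of many small obstacles, familiar from \cite{RT}.

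\textbf{Organization.} Section \ref{S2} fixes the notation, and Section \ref{S3} contains some preliminary lemmas. In Section \ref{S4} we prove an integral inequality and deduce the lower bound for the linearized equation. Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{ucp} are proved in Section \ref{S5}. The examples are constructed in Section \ref{S6}.

\section{Notation and notion of weak solutions}\label{S2}

We write $B_r=B_r(0)$, $r_j=2^{-j}$ and $p'=p/(p-1)$. The letters $c,C$ denote positive constants which may change from line to line. A weak solution of \eqref{eq} is a function $u\in W^{1,p}_{\rm loc}(\Omega)$ such that
\[
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_\Omega f\varphi\,dx\quad\text{for every }\varphi\in C_c^\infty(\Omega).
\]
We use freely the solvability of the Dirichlet problem, the weak comparison principle and the Harnack inequality for nonnegative $p$-harmonic functions, see \cite{HKM,Lq}.

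For $\xi,\xi'\in\R^n$, not both zero, we set
\[
M(\xi,\xi')=\int_0^1A\big(\xi+s(\xi'-\xi)\big)\,ds,\qquad
A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Then $|\xi'|^{p-2}\xi'-|\xi|^{p-2}\xi=M(\xi,\xi')(\xi'-\xi)$, and the symmetric matrix $M$ satisfies
\begin{equation}\label{ell}
c(p)(|\xi|+|\xi'|)^{p-2}I\leq M(\xi,\xi')\leq C(p)(|\xi|+|\xi'|)^{p-2}I.
\end{equation}
If $-\Delta_pz=f$ and $-\Delta_p\tilde z=\tilde f$, it follows that
\begin{equation}\label{diff}
-\dv\big(M(\nabla z,\nabla\tilde z)\nabla(\tilde z-z)\big)=\tilde f-f.
\end{equation}
The vector field in \eqref{diff} is understood to be zero where both gradients vanish.

\section{Preliminary results}\label{S3}

We first recall the regularity theory that we need.

\begin{lemma}[\cite{DB,To2,Li}]\label{reg}
There are $\alpha,\alpha'\in(0,1)$, depending only on $n$ and $p$, with the following properties.
\begin{itemize}
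\item[(a)] A bounded solution of \eqref{eq} with $f\in L^\infty$ belongs to $C^{1,\alpha}_{\rm loc}$, with local bounds in terms of $\|u\|_\infty$ and $\|f\|_\infty$. A $p$-harmonic function is smooth outside its critical set.
\item[(b)] If $u$ is $p$-harmonic in $B_{2r}$, then
\[
\sup_{B_{3r/2}}|\nabla u|+r^\alpha[\nabla u]_{C^{0,\alpha}(B_{3r/2})}\leq C(n,p)\min\Big\{\frac1r\osc_{B_{2r}}u,\ \Big(\fint_{B_{2r}}|\nabla u|^p\,dx\Big)^{1/p}\Big\}.
\]
\item[(c)] The solution of \eqref{eq} in a ball $B$, with $f\in L^\infty$ and boundary datum in $C^{1,\alpha}$, is bounded in $C^{1,\alpha'}(\overline B)$ in terms of the norms of the data.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lin}
Let $M$ be a measurable symmetric matrix field in $B_{4r}$, with eigenvalues in $[\lambda,\Lambda]$, $\lambda>0$. Let $\zeta\geq0$ be a continuous weak supersolution of $-\dv(M\nabla\zeta)=0$. Then
\begin{equation}\label{wH}
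\fint_{B_{2r}}\zeta\,dx\leq C(n,\Lambda/\lambda)\inf_{B_r}\zeta.
\end{equation}
If moreover $-\dv(M\nabla\zeta)\geq\mathbf 1_{B_r}$, then $\inf_{B_r}\zeta\geq c(n,\lambda,\Lambda,r)>0$.
\end{lemma}

\begin{proof}
Inequality \eqref{wH} is \cite[Theorem 8.18]{GT}. For the second assertion, test with $\eta^2/(\zeta+\iota)$, where $\eta\in C_c^\infty(B_{2r})$ equals $1$ on $B_r$, and let $\iota\downarrow0$. Young's inequality gives $\int_{B_r}\zeta^{-1}\leq\Lambda\int|\nabla\eta|^2$. Hence $\int_{B_r}\zeta\geq c$, and \eqref{wH} concludes the proof.
\end{proof}

\begin{remark}\label{tang}
Let $u\leq v$ be $p$-harmonic. By \eqref{ell}, \eqref{diff} and \eqref{wH}, a contact point at which $\nabla u\neq0$ is interior to $\{u=v\}$. Hence $\nabla u=\nabla v=0$ on $\Omega\cap\partial\{u<v\}$.
\end{remark}

The next lemma turns a one-sided bound near a critical point into a bound for the gradient.

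\begin{lemma}\label{flat}
Let $u$ be $p$-harmonic near $0$, with $u(0)=0$ and $\nabla u(0)=0$, and let $|e|=1$. Suppose that for every $m$ we have $u\leq\varrho^m$ in $B_\varrho(\varrho e)$ for all small $\varrho$. Then, for every $m$,
\[
\sup_{B_{\varrho/4}(\varrho e)}|\nabla u|=O(\varrho^m)\quad\text{as }\varrho\to0.
\]
\end{lemma}

\begin{proof}
Let $m>2$. The function $h=\varrho^m-u$ is nonnegative and $p$-harmonic in $B_\varrho(\varrho e)$. Put $h_*=\sup_{B_{\varrho/2}(\varrho e)}h$. By the Harnack inequality, $h\geq ch_*$ in $B_{\varrho/2}(\varrho e)$. Comparison with a radial $p$-harmonic function in the remaining annulus gives
\[
h(se)\geq c\,h_*\,s/\varrho\quad\text{for }0<s\leq\varrho/2.
\]
On the other hand, $h(se)\leq\varrho^m+Cs^{1+\alpha}$, because $\nabla u(0)=0$. The choice $s=\varrho^{m/2}$ yields $h_*\leq C\varrho^{1+\alpha m/2}$. By Lemma \ref{reg}(b), $|\nabla u|\leq C\varrho^{\alpha m/2}$ in $B_{\varrho/4}(\varrho e)$, and $m$ is arbitrary.
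\end{proof}

We end this section with the family of solutions that will be placed between $u$ and $v$.

\begin{lemma}\label{family}
Let $u$ be $p$-harmonic in a neighborhood of $\overline{B_2}$, and let $\chi$ be measurable with $0\leq\chi\leq1$. For $t\in[0,1]$, let $z_t$ solve
\begin{equation}\label{zt}
\begin{cases}-\Delta_pz_t=t\chi&\text{in }B_2\\ z_t=u&\text{on }\partial B_2.\end{cases}
\end{equation}
Then $z_0=u$ and $z_t$ is nondecreasing in $t$. Moreover, there are $H\geq1$ and $\beta>0$, independent of $\chi$, such that
\begin{equation}\label{stab}
\|z_t\|_{C^{1,\alpha}(\overline{B_{3/2}})}\leq H,\qquad\|z_t-z_s\|_{C^1(\overline{B_{3/2}})}\leq H|t-s|^\beta.
\end{equation}
\end{lemma}

\begin{proof}
Weak comparison gives the monotonicity. Using a radial solution of $-\Delta_pz=1$, it also gives $u\leq z_t\leq\sup_{B_2}u+C$. The first bound in \eqref{stab} now follows from Lemma \ref{reg}(a). By minimality, $z_t$ is bounded in $W^{1,p}(B_2)$. Testing \eqref{diff} with $z_t-z_s$, we find
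\[
\int_{B_2}(|\nabla z_t|+|\nabla z_s|)^{p-2}|\nabla(z_t-z_s)|^2\,dx\leq C|t-s|.
\]
The inequalities of H\"older and Poincar\'e give $\|z_t-z_s\|_{L^p(B_2)}\leq C|t-s|^{1/\max\{p,2\}}$. The second bound follows by interpolation between $L^p$ and $C^{1,\alpha}$.
\end{proof}

\section{A local integral inequality}\label{S4}

Throughout this section we work in the following setting.
\begin{itemize}
\item[(S1)] $\|z\|_{C^{1,\alpha}(\overline{B_1})}\leq H$ with $H\geq1$, $g=|\nabla z|$, and $U$ is a connected component of $\{x\in B_1:g(x)>0\}$.
\item[(S2)] $\zeta\in C(U)\cap W^{1,2}_{\rm loc}(U)$ is nonnegative and $-\dv(A\nabla\zeta)\geq0$ in $U$, where $A=A(\nabla z)$.
\item[(S3)] $z$ is $p$-harmonic in the open set $\{x\in U:\zeta(x)<1\}$.
\end{itemize}
When $\inf_U\zeta>0$, we put
\[
\ell=\log\frac g\zeta,\qquad S(k,r)=\{x\in U\cap B_r:\ell(x)>k\},\qquad k_0=\log(2H).
\]
Notice that $\zeta<1/2$ on $S(k_0,1)$. The following inequality needs no information on the critical set of $z$.

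\begin{lemma}\label{integral}
Assume {\rm(S1)--(S3)} and $\inf_U\zeta>0$. There is $C_1=C_1(n,p)$ such that, for $k\geq k_0$ and $0<r\leq1$,
\begin{equation}\label{key}
\int_{S(k+1,r/2)}g^p\,dx\leq C_1\Big(\frac{|S(k,r)|}{|B_r|}\Big)^{2/n}\int_{S(k,r)}g^p\,dx.
\end{equation}
\end{lemma}

\begin{proof}
In $\{\zeta<1\}$ the function $z$ is smooth, and its derivatives satisfy $\dv(A\nabla\partial_iz)=0$. With $\nu=\nabla z/g$, the chain rule gives
\[
\dv(A\nabla g)=\frac1g\sum_{i,j}(\delta_{ij}-\nu_i\nu_j)\,A\nabla\partial_iz\cdot\nabla\partial_jz.
\]
At a given point choose coordinates in which $\nu=e_n$. The right-hand side is at least $c\,g^{p-3}\sum_{i<n}|\nabla\partial_iz|^2$. The only second derivative missing from this sum is $\partial_{nn}z$, and the equation reads $(p-1)\partial_{nn}z=-\sum_{i<n}\partial_{ii}z$. Hence
\begin{equation}\label{boch}
g\dv(A\nabla g)\geq c\,g^{p-2}|D^2z|^2.
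\end{equation}
Since $g^2A\nabla\ell=gA\nabla g-(g^2/\zeta)A\nabla\zeta$, we have, in the weak sense,
\[
\dv(g^2A\nabla\ell)=g\dv(A\nabla g)-\frac{g^2}{\zeta}\dv(A\nabla\zeta)+g^2A\nabla\ell\cdot\nabla\ell.
\]
By \eqref{boch} and (S2),
\begin{equation}\label{picone}
\dv(g^2A\nabla\ell)\geq c\,g^{p-2}|D^2z|^2+c\,g^p|\nabla\ell|^2\quad\text{in }\{\zeta<1\}.
\end{equation}

Let $\Gamma=\min\{(\ell-k)_+,1\}$ in $U$, and $\Gamma=0$ elsewhere. Take $\eta\in C_c^\infty(B_r)$ with $\eta=1$ on $B_{r/2}$ and $|\nabla\eta|\leq4/r$. Where $\Gamma>0$ we have $g>e^k\inf_U\zeta$ and $\zeta<1/2$, while $g=0$ on $B_1\cap\partial U$. Therefore $\eta^2\Gamma$ has compact support in $\{\zeta<1\}$ and is admissible in \eqref{picone}. The eigenvalues of $g^2A$ are comparable to $g^p$, so we obtain
\[
\int\eta^2\Big(\Gamma g^{p-2}|D^2z|^2+\Gamma g^p|\nabla\ell|^2+g^p|\nabla\Gamma|^2\Big)dx\leq C\int\Gamma g^p|\eta||\nabla\eta||\nabla\ell|\,dx.
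\]
By Young's inequality,
\begin{equation}\label{cacc}
\int\eta^2\Big(\Gamma g^{p-2}|D^2z|^2+g^p|\nabla\Gamma|^2\Big)dx\leq\frac C{r^2}\int_{S(k,r)}g^p\,dx.
\end{equation}

Now let $\psi=g^{p/2}\eta\Gamma\in W^{1,2}_0(B_r)$. Since $|\nabla g^{p/2}|^2\leq Cg^{p-2}|D^2z|^2$ and $\Gamma^2\leq\Gamma$, inequality \eqref{cacc} gives $\int|\nabla\psi|^2\leq Cr^{-2}\int_{S(k,r)}g^p$. The function $\psi$ vanishes outside $S(k,r)$, so the Faber--Krahn inequality yields
\[
\int\psi^2\,dx\leq C|S(k,r)|^{2/n}\int|\nabla\psi|^2\,dx.
\]
As $\psi^2=g^p$ on $S(k+1,r/2)$, this proves \eqref{key}.
\end{proof}

We now iterate \eqref{key}. It will be essential that the exponent $P_0$ below does not depend on $K$.

\begin{theorem}\label{lower}
There is $P_0=P_0(n,p)>0$ with the following property. Let $H,N\geq1$ and $K\geq N+1$, and let $(\Theta_j)_{j\geq0}$ be a nonnegative sequence satisfying \eqref{FT}. Then there are $\delta,C_*>0$, depending only on these data and on $n,p$, such that the following holds. Assume {\rm(S1)--(S3)} and
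\begin{equation}\label{small}
g\leq\delta\quad\text{in }\{x\in U:\zeta(x)<1\}.
\end{equation}
Assume also that, for some integer $J\geq1$,
\begin{equation}\label{thin}
\big|\{x\in B_{r_j}:g(x)\leq r_j^N/2\}\big|\leq\Theta_j|B_{r_j}|\quad\text{for }0\leq j\leq J.
\end{equation}
Then
\begin{equation}\label{lowerbound}
g\leq C_*\big(r_J^{-P_0}\zeta+r_J^K\big)\quad\text{in }U\cap B_{r_J}.
\end{equation}
\end{theorem}

\begin{proof}
The assumptions are preserved if $\zeta$ is replaced by $\zeta+\iota$ with $\iota>0$. We may thus suppose that $\inf_U\zeta>0$. For a constant $C_0=C_0(n,p)\geq1$ to be fixed below, set
\[
k_j=k_0+C_0j,\qquad S_j=S(k_j,r_j),\qquad Y_j=\int_{S_j}g^p\,dx.
\]
The sequence $Y_j$ is nonincreasing. By \eqref{small} and Lemma \ref{integral},
\begin{equation}\label{rec}
Y_0\leq\delta^p|B_1|,\qquad Y_{j+1}\leq C_1\big(|S_j|/|B_{r_j}|\big)^{2/n}Y_j.
\end{equation}

\textit{Step 1.} We claim that, with $Q=p+n/\alpha$ and $C_2=C_2(n,p,H)$,
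\begin{equation}\label{sup}
g\leq C_2(2^{jn}Y_j)^{1/Q}\quad\text{in }S_{j+1}.
\end{equation}
Let $x\in S_{j+1}$, $s=g(x)$ and $\varrho=r_{j+2}(s/2H)^{1/\alpha}$. Then $B_{2\varrho}(x)\subset B_{r_j}$, and $s/2\leq g\leq3s/2$ in $B_{2\varrho}(x)$. Hence this ball lies in $U$, and the ellipticity ratio of $A$ in it depends only on $p$. By \eqref{wH} and Chebyshev's inequality, $\zeta\leq C(n,p)\zeta(x)$ on a subset of $B_\varrho(x)$ of measure at least $|B_\varrho|/2$. On this subset $\ell\geq\ell(x)-C_0>k_j$, for a suitable $C_0(n,p)\geq1$, which we now fix. Consequently
\[
Y_j\geq\tfrac12(s/2)^p|B_\varrho|\geq c(n,p,H)\,2^{-jn}s^Q,
\]
which is \eqref{sup}.

\textit{Step 2.} Put $L=n+QK$, and choose $\theta>0$ with $C_1\theta^{2/n}\leq2^{-2L}$. Since $K>N$ and \eqref{FT} holds, there is $j_1\geq1$ such that
\begin{equation}\label{j1}
C_22^{-K(j-1)}\leq r_j^N/2\quad\text{and}\quad\#\{i<j:\Theta_i>\theta\}\leq j/4\qquad\text{for all }j\geq j_1.
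\end{equation}
Finally, choose $\delta$ with $\delta^p|B_1|\leq2^{-4Lj_1}$. We prove by induction that
\begin{equation}\label{decay}
Y_j\leq2^{-Lj}\quad\text{for }0\leq j\leq J.
\end{equation}
For $j\leq4j_1$ this follows from $Y_j\leq Y_0$. Let $4j_1<j\leq J$, and assume \eqref{decay} for all smaller indices. For $j_1\leq i<j$, inequalities \eqref{sup} and \eqref{j1} give
\[
g\leq C_22^{-K(i-1)}\leq r_i^N/2\quad\text{in }S_i.
\]
Thus $|S_i|\leq\Theta_i|B_{r_i}|$, by \eqref{thin}. At least $j-j_1-j/4\geq j/2$ of these indices satisfy $\Theta_i\leq\theta$, and for each of them \eqref{rec} gives $Y_{i+1}\leq2^{-2L}Y_i$. Hence $Y_j\leq2^{-Lj}Y_0\leq2^{-Lj}$.

\textit{Step 3.} Let $x\in U\cap B_{r_J}$. If $x\in S_J$, then $g(x)\leq C_22^Kr_J^K$, by \eqref{sup} and \eqref{decay}. Otherwise
\[
g(x)\leq e^{k_J}\zeta(x)=2H\,r_J^{-P_0}\zeta(x),\qquad P_0:=C_0/\log2.
\]
In both cases \eqref{lowerbound} holds.
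\end{proof}

\section{Proofs of the main results}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the open set $D=\{u<v\}$ is neither empty nor equal to $\Omega$. Then there is a ball contained in $D$ whose boundary passes through a point $x_0\in\Omega\cap\partial D$. Replacing $(u,v)$ by $(-v,-u)$ if necessary, we may assume that $x_0$ is of finite type for $u$. Dyadic dilations preserve this property, after increasing $N$ by one. We may therefore assume that
\[
x_0=0,\qquad u(0)=v(0)=0,\qquad\overline{B_2}\subset\Omega,\qquad B_\varrho(\varrho e)\subset D\ \text{ for all small }\varrho,
\]
where $e$ is a unit vector. Let $N$ and $\Theta_j$ be as in \eqref{Theta} and \eqref{FT}, and let $H$ and $\beta$ be given by Lemma \ref{family}. Fix any $K\geq N+1$, and let $\delta$ and $C_*$ be given by Theorem \ref{lower}. We divide the argument into four steps.

\textit{Step 1. A family between $u$ and $v$.} By Remark \ref{tang}, the set
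\[
F=\{x\in D\cap\overline{B_1}:|\nabla u(x)|\geq\delta/2\}
\]
is compact. Cover it by finitely many balls $B_{\rho_i}(x_i)$ such that
\[
\overline{B_{4\rho_i}(x_i)}\subset(D\cap B_{3/2})\setminus Z_u.
\]
Let $O$ be the union of the balls $B_{\rho_i}(x_i)$. Let $z_t$ solve \eqref{zt} with $\chi=\mathbf 1_O$, and write $g_t=|\nabla z_t|$. By \eqref{stab}, there are $t_0\in(0,1]$ and $c>0$ such that, for $0\leq t\leq t_0$,
\begin{equation}\label{t0}
z_t<v\ \text{ in }O,\qquad g_t\geq c\ \text{ in each }B_{4\rho_i}(x_i),\qquad|\nabla z_t-\nabla u|\leq\delta/2\ \text{ in }B_1.
\end{equation}
Test the equation \eqref{diff} for $z_t-v$ with $(z_t-v)_+\in W_0^{1,p}(B_2)$. This function vanishes on $O$, so we find that it vanishes identically. Thus $u\leq z_t\leq v$ in $B_2$. In particular $z_t-u$ has a minimum at every point of $\partial D\cap B_1$. By Remark \ref{tang},
\begin{equation}\label{pinned}
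z_t(0)=0,\qquad g_t=0\ \text{ on }\partial D\cap B_1\qquad(0\leq t\leq t_0).
\end{equation}

For $0\leq t<t+h\leq t_0$, the quotient $\zeta_{t,h}=(z_{t+h}-z_t)/h$ is nonnegative and solves
\begin{equation}\label{quot}
-\dv\big(M(\nabla z_t,\nabla z_{t+h})\nabla\zeta_{t,h}\big)=\mathbf 1_O.
\end{equation}
By \eqref{ell}, \eqref{stab}, \eqref{t0} and Lemma \ref{lin}, there is $c_1>0$, independent of $t$ and $h$, such that
\begin{equation}\label{c1}
\zeta_{t,h}\geq c_1\quad\text{in }O.
\end{equation}

\textit{Step 2. A differential inequality.} Let $P_1=(N+1)/\beta$ and $T=r_J^{P_1}$, where $J$ is so large that $T\leq t_0$ and $Hr_J\leq1/2$. We claim that
\begin{equation}\label{HJ}
\liminf_{h\downarrow0}\zeta_{t,h}(x)\geq c_1r_J^{P_0}\Big(\frac{g_t(x)}{C_*}-r_J^K\Big)\qquad\text{for }x\in D\cap B_{r_J},\ 0\leq t<T.
\end{equation}
We may suppose that $g_t(x)>0$ and that the lower limit is finite, attained along a sequence $h\downarrow0$. Let $U$ be the component of $\{g_t>0\}\cap B_1$ which contains $x$. By \eqref{pinned}, $U\subset D$.

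The coefficients in \eqref{quot} converge to $A(\nabla z_t)$ locally uniformly in $U$. Since $U$ is connected and $\zeta_{t,h}(x)$ is bounded, the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} bounds $\zeta_{t,h}$ on compact subsets of $U$. We then apply the H\"older estimate \cite[Theorem 8.24]{GT} and the Caccioppoli inequality. Along a subsequence, $\zeta_{t,h}/c_1$ converges locally uniformly, and weakly in $W^{1,2}_{\rm loc}(U)$, to a function $\zeta$ which satisfies (S2) with $z=z_t$.

By \eqref{c1}, the set $\{\zeta<1\}$ does not meet $O$, and so (S3) holds. A point of $U$ where $g_t>\delta$ belongs to $F\subset O$, by \eqref{t0}, and so \eqref{small} holds. Finally, \eqref{stab} gives
\[
|\nabla z_t-\nabla u|\leq HT^\beta=Hr_J^{N+1}\leq r_j^N/2\quad\text{in }B_1,\text{ for }0\leq j\leq J.
\]
Hence \eqref{thin} follows from \eqref{Theta}. Theorem \ref{lower} now yields \eqref{HJ}.

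\textit{Step 3. Integration along segments.} Let $P=P_0+P_1+1$ and $\varrho=r_J^P$. For $J$ large we have $B_\varrho(\varrho e)\subset D\cap B_{r_J}$. Given $x\in B_\varrho(\varrho e)$, put
\[
x(t)=(1-t/T)x,\qquad\phi(t)=z_t(x(t)),\qquad0\leq t\leq T.
\]
For $t<T$ the point $x(t)$ stays in $B_\varrho(\varrho e)$, and its speed is at most $2\varrho/T=2r_J^{P_0+1}$. By \eqref{stab}, both $z_t(y)$ and $\nabla z_t(y)$ are jointly continuous in $(t,y)$. Thus $\phi$ is continuous. By \eqref{HJ}, for every $t\in[0,T)$,
\[
\liminf_{h\downarrow0}\frac{\phi(t+h)-\phi(t)}h\geq r_J^{P_0}\Big(\frac{c_1}{C_*}-2r_J\Big)g_t(x(t))-c_1r_J^K\geq-c_1r_J^K,
\]
provided that $J$ is large. It follows that $\phi(T)\geq\phi(0)-c_1r_J^K$. Now $\phi(0)=u(x)$, and $\phi(T)=0$ by \eqref{pinned}. We have proved that
\begin{equation}\label{onesided}
u\leq c_1\varrho^{K/P}\quad\text{in }B_\varrho(\varrho e),\qquad\text{for }\varrho=2^{-JP}\text{ and all large }J.
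\end{equation}

\textit{Step 4. Conclusion.} The exponent $P$ does not depend on $K$, and the balls $B_\varrho(\varrho e)$ increase with $\varrho$. Since $K$ is arbitrary, \eqref{onesided} implies the assumption of Lemma \ref{flat}. Applying that lemma with $\varrho=r_j/2$, we find that, for all large $j$, the inequality $|\nabla u|\leq r_j^N$ holds in a ball of radius $r_j/8$ contained in $B_{r_j}$. Hence $\Theta_j\geq8^{-n}$ for all large $j$, which contradicts \eqref{FT}.
\end{proof}

In the next two proofs we write $G(x,r)=\sup_{B_r(x)}|\nabla u|$.

\begin{proof}[Proof of Corollary \ref{cor}]
We check that each contact point $x_0$ is of finite type for $u$. In case (i), Chebyshev's inequality gives $\Theta_j\leq C2^{-j(N\gamma-n)}$ for large $j$, and we take $N>n/\gamma$.

In case (ii) we may assume $N\geq1$. For $x$ near $x_0$ and small $r$ we have $G(x,r)\geq r^N$. Let $r=r_j$ with $j$ large, and set
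\[
E=\{x\in\overline{B_r(x_0)}:|\nabla u(x)|\leq r^{2N+1}\},\qquad I(x)=\int_{B_{2r}(x_0)}\frac{\operatorname{dist}(y,E)}{|x-y|^{n+1}}\,dy.
\]
We may suppose that $E\neq\emptyset$. The function $I$ is the Marcinkiewicz integral of $E$, and Fubini's theorem gives $\int_EI\,dx\leq C(n)r^n$.

Fix $x\in E$. The product of the ratios $G(x,r_{i-1})/G(x,r_i)\geq1$, taken over $j<i\leq2j$, is at most $C2^{2Nj}$. Hence at least $j/2$ of them do not exceed $2^{6N}$. For each such $i$, Lemma \ref{reg}(b) provides a ball of radius $cr_i$, centered in $\overline{B_{r_i}(x)}$, on which
\[
|\nabla u|\geq G(x,r_i)/2\geq r^{2N}/2>r^{2N+1}.
\]
Here $c=c(n,p,N)\leq1/2$. This ball does not meet $E$. The concentric ball of half the radius contributes at least a fixed positive amount to $I(x)$. It lies in the annulus $\{cr_i/2\leq|y-x|\leq2r_i\}$, and these annuli have bounded overlap. Thus $I\geq c'j$ on $E$, so that $\Theta_j(u,x_0,2N+1)\leq C/j$.
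\end{proof}

\begin{proof}[Proof of Theorem \ref{ucp}]
If $u$ is constant, \eqref{SCP} is the strong maximum principle. It therefore suffices to show that every point is of finite type for a nonconstant $p$-harmonic function $u$.

\textit{Step 1.} We have $|Z_h|=0$ for every nonconstant $p$-harmonic function $h$ on a domain. Indeed, if $x$ were a density point of $Z_h$, Lemma \ref{reg}(b) would give
\[
\sup_{B_r(x)}|\nabla h|\leq C\Big(\frac{|B_{2r}(x)\setminus Z_h|}{|B_{2r}|}\Big)^{1/p}\sup_{B_{2r}(x)}|\nabla h|=o(1)\sup_{B_{2r}(x)}|\nabla h|.
\]
By iteration, $\osc_{B_r(x)}h=O(r^N)$ for every $N$, contrary to \eqref{order}.

\textit{Step 2.} Fix $\Lambda>0$ and $\eta>0$. Consider the $p$-harmonic functions $h$ in $B_2$ such that
\[
h(0)=0,\qquad\sup_{B_1}|\nabla h|=1,\qquad\sup_{B_2}|\nabla h|\leq2^\Lambda.
\]
They form a compact subset of $C^1_{\rm loc}(B_2)$. Hence there is $\vartheta>0$ such that all of them satisfy
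\begin{equation}\label{compact}
\big|\{x\in B_1:|\nabla h(x)|\leq\vartheta\}\big|\leq\eta|B_1|.
\end{equation}
Otherwise a limit of such functions would have $|Z_h|\geq\eta|B_1|$, against Step 1.

\textit{Step 3.} Let $x_0\in\Omega$. By \eqref{order}, $G(x_0,r_j)\geq r_j^N$ for all large $j$. Therefore the number of large indices $j<J$ with $G(x_0,r_{j-1})>2^\Lambda G(x_0,r_j)$ is at most $(NJ+C)/\Lambda$. For each of the remaining large $j$, we apply \eqref{compact} to
\[
h(y)=\frac{u(x_0+r_jy)-u(x_0)}{r_jG(x_0,r_j)}.
\]
As soon as $r_j\leq\vartheta$, this gives $\Theta_j(u,x_0,N+1)\leq\eta$. Consequently
\[
\limsup_{J\to\infty}\frac1J\sum_{j<J}\Theta_j(u,x_0,N+1)\leq\frac N\Lambda+\eta.
\]
Letting $\Lambda\to\infty$ and $\eta\to0$, we obtain \eqref{FT}.
\end{proof}

\section{Failure of the Harnack inequality and of strong comparison}\label{S6}

\begin{proof}[Proof of Proposition \ref{noharnack}]
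Write $x=(y,s)\in\R^2\times\R^{n-2}$. By \cite{Ar}, there are entire planar $p$-harmonic functions, homogeneous of arbitrarily large degree $k$, whose only critical point is the origin. Let $u=u(y)$ be one of them with $(k-1)(2-p)\geq2$. Then $|\nabla u|$ is comparable to $|y|^{k-1}$, so a negative power of it is integrable.

Let $\psi=(|y|-1/2)_+^2$, and let $v_\varepsilon$ be $p$-harmonic in $B_1$ with boundary values $u+\varepsilon\psi$. Then $0\leq v_\varepsilon-u\leq\varepsilon$. By Lemma \ref{reg}(c), $v_\varepsilon\to u$ in $C^1(\overline{B_1})$, and $v_\varepsilon>u$ by Corollary \ref{cor}. Put
\[
w_\varepsilon=(v_\varepsilon-u)/\varepsilon,\qquad\omega_\varepsilon=(|\nabla u|+|\nabla v_\varepsilon|)^{p-2}\geq c.
\]
Testing \eqref{diff} with $w_\varepsilon-\psi$ gives
\[
\int_{B_1}\omega_\varepsilon|\nabla w_\varepsilon|^2\,dx\leq C\int_{B_1}\omega_\varepsilon|\nabla\psi|^2\,dx\leq C.
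\]
Every sequence $\varepsilon\to0$ thus has a subsequence along which $w_\varepsilon\to w_0$ weakly in $W^{1,2}(B_1)$ and locally uniformly in $B_1\setminus\{y=0\}$. In this connected set $w_0\geq0$ solves a locally uniformly elliptic equation. Its trace on $\partial B_1$ is $\psi\not\equiv0$, so $w_0>0$ in $B_1\setminus\{y=0\}$.

By lower semicontinuity, $\int_{B_1}|y|^{-2}|\nabla w_0|^2<\infty$. For $|y|<1/2$, the function $w_0(y,\cdot)$ has zero boundary values. The Poincar\'e inequality in $s$ then gives $\int_{B_1\cap\{|y|<1/2\}}|y|^{-2}w_0^2<\infty$. Since $|y|^{-2}$ is not integrable near $y=0$, the infimum of $w_0$ on $B_r\setminus\{y=0\}$ is zero. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}{\rm(i)}]
Adding dummy variables, we may take $n=2$. We use polar coordinates $(r,\vartheta)$ near the point $(1,0)$. With $k=(p-2)/p\neq0$ one has $(k-1)(p-1)+1=-k$, and therefore
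\begin{equation}\label{sep}
\Delta_p\big(r^kU(|k|\vartheta)\big)=|k|^pr^{-k-2}\,\mathcal N[U](|k|\vartheta),
\end{equation}
where
\[
\mathcal N[U]=(G^{p-2}U')'-G^{p-2}U,\qquad G=(U^2+U'^2)^{1/2}.
\]
We shall find smooth functions $U<W$ on $(0,1)$ with $\mathcal N[U]=\mathcal N[W]$, such that $U$, $W$ and $\mathcal N[U]$ tend to zero with all their derivatives as $t\downarrow0$. After extension by zero for $t\leq0$, formula \eqref{sep} gives the example.

\textit{Step 1. Choice of $U$.} Let $0\leq\varphi\leq1$ be smooth and $1$-periodic, with $\varphi=0$ on $[0,1/4]$ and $\varphi=1$ on $[1/2,3/4]$. Fix an integer $m\geq2$ with $(m-1)|p-2|\geq5$, and set
\[
U(t)=e^{-1/t}\big(2+\varphi(1/t)\sin t^{-m}\big),\qquad\omega=G^{p-2},\qquad t_j=1/j,\qquad I_j=[t_{j+1},t_j].
\]
On $I_j$ we have $ce^{-j}\leq U\leq G\leq Cj^{m+1}e^{-j}$. For large $j$, the interval $I_j$ contains two sets of measure at least $cj^{-2}$, on which $G$ is comparable to $j^2e^{-j}$ and to $j^{m+1}e^{-j}$ respectively. Whatever the sign of $p-2$, it follows that
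\begin{equation}\label{layers}
\int_{I_{j+1}}\omega\,dt\ \int_{I_j}\omega^{-1}\,dt\geq c\,j^{(m-1)|p-2|-4}\geq c\,j.
\end{equation}

\textit{Step 2. Construction of $W=U+w$.} For $l\geq3$, consider the equation $\mathcal N[U+w]=\mathcal N[U]$ with $w(t_l)=0$ and $w'(t_l)=\sigma\geq0$. It is a regular differential equation in a neighborhood of the tube $|(w,w')|\leq G/2$, and $w=0$ when $\sigma=0$. Increasing $\sigma$, we reach a first value for which the solution stays in the tube on $[t_l,1]$ and touches its boundary at some time $\tau_l$. We estimate this solution with constants independent of $l$.

Let $M=M\big((U,U'),(U+w,U'+w')\big)$ and $F=M_{21}w+M_{22}w'$. The equation reads $F'=M_{11}w+M_{12}w'$. By \eqref{ell}, the eigenvalues of $M$ are comparable to $\omega$. Hence
\[
w'=-bw+a_1\omega^{-1}F,\qquad F'=bF+a_2\,\omega w,\qquad|b|\leq C,\quad c\leq a_1,a_2\leq C.
\]
This system is cooperative, so $w,F\geq0$. For $t_l\leq t\leq t'\leq1$ it gives
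\begin{equation}\label{coop}
w(t')\geq c\Big(w(t)+F(t)\int_t^{t'}\omega^{-1}\Big),\qquad F(t')\geq c\Big(F(t)+w(t)\int_t^{t'}\omega\Big).
\end{equation}
By \eqref{layers} and \eqref{coop}, $w(t_{j+2})\leq Cj^{-1}w(t_j)$ for $j+2\leq l$. So $w(t_j)$ decays faster than every exponential. Since $\omega^{\pm1}\leq Ce^{Cj}$ on $I_j$, a further use of \eqref{coop} shows that the same is true for $w$, $F$ and $w'$ on $I_j$. In particular
\[
|w|+|w'|\leq Ce^{-2j}\quad\text{on }I_j,\quad j<l.
\]
As $G\geq ce^{-j}$ on $I_j$, the times $\tau_l$ stay away from zero. Letting $l\to\infty$ along a subsequence, we obtain a solution $w\geq0$ on $(0,1]$ which lies in the tube and is not identically zero. If $w$ vanished at a point of $(0,1)$, so would $w'$, contrary to uniqueness for the Cauchy problem. Thus $w>0$.

\textit{Step 3. Smoothness.} On $I_j$, the functions $e^jU$ and $e^jW$ are bounded below by a positive constant. Each derivative of $e^jU$ is bounded by a power of $j$, and so are $e^jW$ and $e^jW'$. By homogeneity $\mathcal N[e^jW]=\mathcal N[e^jU]$. In this equation the coefficient of $e^jW''$ is bounded below by a power of $j$. By induction, each derivative of $e^jW$ and of $e^{(p-1)j}\mathcal N[U]$ is bounded on $I_j$ by a power of $j$. This gives the required behavior at $t=0$.
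\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}{\rm(ii)}]
We may take $n=3$, and we write $x=(y,s)\in\R^2\times\R$. The function $u$ will depend only on $y$. Its critical set will contain many thin parallel strips, along which the weight $|\nabla u|^{p-2}$ is not integrable. These strips screen the axis $\{y=0\}$.

Let $b=0$ if $p<3/2$ and $b=1/2$ otherwise, and put
\[
\Phi(Y)=(|Y_1|-\tfrac12)_+^{p'}+(|Y_2|-b)_+^{p'},\qquad Y\in\R^2.
\]
Since $p'>2$, the convex function $\Phi$ has locally H\"older continuous second derivatives. Outside the set $\{\Phi=0\}$, which is a segment if $b=0$, the function $\Delta_p\Phi$ lies between two positive constants. Moreover,
\begin{equation}\label{theta}
|\nabla\Phi(Y)|\leq C|Y_2|^\theta\ \text{ on }[-\tfrac12,\tfrac12]^2,\qquad\text{for some $\theta>0$ with }\gamma_1:=2-p-\tfrac1\theta>0.
\end{equation}
Indeed, one can take $\theta=1/(p-1)$ if $p<3/2$, and any large $\theta$ otherwise.

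\textit{Step 1. Construction of $u$.} Let $u_0=-|y|^{p'}$. Divide the frame $R=\{1/2\leq|y|_\infty\leq1\}$ into squares of small side $d$, where $1/(2d)$ is an integer. From now on $c$ and $C$ depend only on $p$, while $c_d$ and $C_d$ may also depend on $d$. We modify $u_0$ in each square $Q$, with center $y_Q$, and we write $\varrho=|y-y_Q|$.

The function $\mathcal M(X)=\max_{|e|\leq1}\big(\operatorname{tr}X+(p-2)Xe\cdot e\big)$ is subadditive on symmetric matrices. Fix $\lambda\in(2-p,1)$. Then
\[
\mathcal M(D^2u_0)\leq-c\ \text{ in }R,\qquad\mathcal M\big(D^2(-\varrho^\lambda)\big)=\lambda(2-p-\lambda)\varrho^{\lambda-2}<0.
\]
Let $\varphi$ be a smooth cut-off, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/5,\infty)$. For a large constant $a=a(p)$, define $\rho$ by $d^2\rho^{\lambda-1}=a$, so that $2\rho<d/8$ for small $d$. Set
\[
u_1=u_0-d^2\varrho^\lambda\varphi(\varrho/d),\qquad u_2=u_0(y_Q)-\rho\Big(2^{\lambda/2}a+\Phi\Big(\frac{y-y_Q}\rho\Big)\Big).
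\]
Where $\varrho\geq d/8$, the Hessian of $u_1-u_0$ is $O(d^\lambda)$. So, for small $d$, we have $\mathcal M(D^2u_1)\leq-c$ and $|\nabla u_1|\leq C$ in $Q\cap\{\varrho>\rho\}$. Approximating $|\nabla u_1|^{p-2}$ by $(\iota+|\nabla u_1|^2)^{(p-2)/2}$, we see that $-\Delta_pu_1\geq c$ there, in the weak sense.

For $\varrho\leq2\rho$ we have $u_1=u_0(y_Q)-a\rho(\varrho/\rho)^\lambda+O(\rho)$, uniformly in $a$. We fix $a$ so large that $u_2<u_1$ on $\{\varrho=\rho\}$ and $u_2>u_1$ on $\{\varrho=2\rho\}$. Define
\[
u_*=u_2\ \text{ if }\varrho\leq\rho,\qquad u_*=\min\{u_1,u_2\}\ \text{ if }\rho<\varrho<2\rho,\qquad u_*=u_1\ \text{ if }\varrho\geq2\rho.
\]
Then $|\nabla u_*|\leq C$ in $Q$. In the annulus $O=\{\rho<\varrho<d/4\}$, the distribution $\mu=-\Delta_pu_*$ is a measure with $\mu\geq c_d\,dy$. Near $\partial O$, the function $u_*$ has H\"older continuous second derivatives and no critical points.

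It remains to make $\mu$ bounded. Take $\eta\in C_c^\infty(O)$, with $0\leq\eta\leq1$, equal to $1$ except in a small neighborhood of $\partial O$. Let $\mu_l=(1-\eta)\mu+\phi_l*(\eta\mu)$, where $\phi_l$ are standard mollifiers. For large $l$, the function $\mu_l$ is bounded, is at least $c_d/2$, and equals $\mu$ in a fixed open collar of $\partial O$ in $O$. Also, $\mu_l\to\mu$ in $W^{-1,p'}(O)$. The solutions of $-\Delta_pu^l=\mu_l$ in $O$ with boundary values $u_*$ therefore converge to $u_*$ in $W^{1,p}(O)$. By interior $C^{1,\alpha}$ estimates and Schauder theory, they converge in $C^2$ on compact subsets of the collar. For large $l$ we can thus join $u^l$ to $u_*$ by a cut-off inside the collar. We obtain a function $u$ with $c_d\leq-\Delta_pu\leq C_d$ in $O$ and $u=u_*$ outside a compact subset of $O$. Since $\nabla u$ is as close as we wish to $\nabla u_*$ in $L^p$, and $\rho$ is comparable to a power of $d$, we may also arrange that
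\begin{equation}\label{cap}
\int_Q\frac{(1+|\nabla u|)^{2-p}}{(\rho+\varrho)^2}\,dy\leq C\log\frac1d.
\end{equation}

We do this in every square, and we extend $u$ from $R$ to the plane by $u(y/2)=2^{-p'}u(y)$. Then $|\nabla u|^{p-1}\leq C_d|y|$. Hence $u$ solves \eqref{eq} in the whole plane, with $0\leq f\leq C_d$, and $f\geq c_d$ a.e.\ if $p<3/2$.

\textit{Step 2. Construction of $v$.} Let $\Omega=B_4\subset\R^3$. Take a smooth $\psi\geq0$ which vanishes for $|y|_\infty\leq2$ but not identically on $\partial\Omega$. For $0<\varepsilon<1$, let $v$ solve \eqref{eq} with $v=u+\varepsilon\psi$ on $\partial\Omega$. Then $w=v-u$ is nonnegative and not identically zero. By Lemma \ref{reg}, $\|w\|_{C^{1,\alpha'}(\overline\Omega)}\leq C_d$, and so $w\to0$ in $C^1(\overline\Omega)$ as $\varepsilon\to0$.

Put $\omega=(|\nabla u|+|\nabla v|)^{p-2}$, $\Omega_j=\Omega\cap\{|y|_\infty<2^{-j}\}$ and
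\[
E_j=\int_{\Omega_j}\omega|\nabla w|^2\,dx,\qquad m_j=2^{j/(p-1)}\sup_{\Omega_j}|\nabla w|.
\]
Since $\omega|\nabla w|^2\leq|\nabla w|^p$, we have $E_0\to0$ as $\varepsilon\to0$. By convexity, a ball of radius $r\leq1$ centered in $\Omega_j$ meets $\Omega_j$ in a set of measure at least $c4^{-j}r^3$. Together with $\omega\geq c_d$ and the H\"older bound for $\nabla w$, this gives
\begin{equation}\label{mj}
m_j\leq C_d\,2^{j/(p-1)}(4^jE_j)^{\gamma_2},\qquad\gamma_2=(2+3/\alpha')^{-1}.
\end{equation}

\textit{Step 3. Decay of the energy.} We claim that, whenever $m_j\leq2^{-\theta}$,
\begin{equation}\label{Ej}
E_{j+1}\leq\Big(Cd^2\log\frac1d+C_d\,4^jm_j^{\gamma_1}\Big)E_j.
\end{equation}
We may suppose that $m_j>0$. Replace $v$ by $2^{jp'}v(2^{-j}x)$, keeping the same notation. This scaling leaves $u$ unchanged and turns $\Omega_j$ into a subset of the prism $\{|y|_\infty<1\}$. In the prism we extend $w$ by zero. Then $|\nabla w|\leq m_j$ there, and $w=0$ for $|s|\geq2^{j+2}$.

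Choose a cut-off $\eta=\eta(|y|_\infty)$ which decreases from $1$ to $0$ across $R$, satisfies $|\nabla\eta|\leq4$, and is constant on each disc $\{\varrho\leq d/4\}$. Where $\nabla\eta\neq0$ we have $u=u_0$, and hence $\omega\leq C$. Testing \eqref{diff} with $\eta^2w$, we get
\begin{equation}\label{cac2}
\int_{\{|y|_\infty<1/2\}}\omega|\nabla w|^2\,dx\leq C\sum_Q\int_{Q\times\R}w^2\,dx.
\end{equation}

Let $\tau=m_j^{1/\theta}\leq1/2$, and let $T=y_Q+\rho\big([-\frac12,\frac12]\times[-\tau,\tau]\big)$. Every Lipschitz function $h$ on $Q$ satisfies
\begin{equation}\label{poinc}
\int_Qh^2\,dy\leq Cd^2\Big(\int_Q\frac{|\nabla h|}{\rho+\varrho}\,dy\Big)^2+Cd^2\fint_Th^2\,dy.
\end{equation}
To see this, compare the mean of $h$ on $T$ with its mean on the concentric square of side $\rho$, by integrating in $y_2$. Compare the latter with the mean $h_Q$ on $Q$ through concentric squares of doubling size. Then use the planar inequality $\|h-h_Q\|_{L^2(Q)}\leq C\|\nabla h\|_{L^1(Q)}$.

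We apply \eqref{poinc} to $w(\cdot,s)$ and integrate in $s$. Since $\omega^{-1}\leq C(1+|\nabla u|)^{2-p}$, the Cauchy--Schwarz inequality and \eqref{cap} bound the first term by
\[
Cd^2\log\frac1d\int_{Q\times\R}\omega|\nabla w|^2\,dx.
\]
On $T\times\R$ we have $\omega^{-1}\leq Cm_j^{2-p}$, by \eqref{theta}. The Poincar\'e inequality in $s$ bounds the second term by
\[
\frac{C_d4^j}\tau\int_{T\times\R}|\partial_sw|^2\,dx\leq C_d\,4^jm_j^{\gamma_1}\int_{Q\times\R}\omega|\nabla w|^2\,dx.
\]
Inserting these bounds into \eqref{cac2} and scaling back, we obtain \eqref{Ej}.

\textit{Step 4. Choice of the parameters.} Fix $q=q(p)\in(0,1)$ with $2^{1/(p-1)}(4q)^{\gamma_2}\leq4^{-1/\gamma_1}$. Then fix $d$ so that the first constant in \eqref{Ej} satisfies $Cd^2\log(1/d)\leq q/2$. If $E_j\leq q^jE_0$, then \eqref{mj} gives
\[
m_j\leq C_d\,4^{-j/\gamma_1}E_0^{\gamma_2}.
\]
For $\varepsilon$ small, independently of $j$, inequality \eqref{Ej} then applies and yields $E_{j+1}\leq qE_j$. By induction these bounds hold for every $j$. Hence $\nabla w=0$ on the axis $\{y=0\}$. Since $w$ vanishes at the two points where the axis meets $\partial\Omega$, we conclude that $u=v$ on $\Omega\cap\{y=0\}$.
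\end{proof}

\end{document}
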